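\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\END}{\hfill$\vartriangleleft$}

\title{A short proof of the classification\\ of real minimal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubbes classified the real families of rational curves of least degree
that cover an embedded $\RR$-rational surface. We give a short proof of
his theorem. It compares a minimal family with a single pencil, which
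consists of the lines through a real point or of the circles through two
conjugate points. A separate argument shows that the rationality
hypothesis of the theorem can be dropped, as Lubbes conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

The plane is swept out by lines and the sphere by circles. The sphere also
carries two rulings by complex lines, but conjugation interchanges them.
So the real families of rational curves of least degree that cover a surface,
its \emph{minimal families}, can differ from the complex ones.

Lubbes determined the divisor classes of minimal families in
\cite[Theorem~1]{L}. We restate his result as Theorem~\ref{thm:cls} and give
a simpler proof, which is complete at the end of \S\ref{sec:cls}. The theorem
has a rationality hypothesis, which he conjectured to be superfluous. This is
confirmed in \S\ref{sec:extra}.

\begin{corollary}\label{cor:all}
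\textbf{(classification without rationality)}\\
The conclusion of Theorem~\ref{thm:cls} holds for every real surface
$X\subset\PP^n$ that has a rational curve through a general point.
In particular, each minimal family of $X$ has canonical degree $-2$, $-3$ or $-4$.
\end{corollary}

The idea of the proof is as follows. Each step of adjunction lowers the degree
of a family of rational curves by at least two, and it lowers the degree of a
pulled back class of canonical degree $-2$ by exactly two. Such a class
therefore bounds the degree of a minimal family further down the adjoint chain
(Lemma~\ref{lem:compare}). We single out three \emph{special} surfaces: the
plane, the sphere, and the sphere blown up in a real point. Any blowup that
leads out of this list supplies a suitable class (Lemma~\ref{lem:pencil}).
We use this observation twice. It shows that either the last surface of the chain
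has a minimal family of canonical degree $-2$, or this surface is special. In the
second case it shows that minimal families come from lines or conics.

The complex classification is due to Lubbes and Schicho \cite{LS}, with the
del Pezzo case worked out in \cite{L2}. Lemma~\ref{lem:kf} and its use along
the adjoint chain come from \cite{LS}. For adjoint chains and their last pairs see
\cite{Sch,L3}; we reprove what we need. The only earlier proof of the real
classification that we know is the one in \cite{L}, which passes through
seventeen lemmas and three propositions. From it we take the idea of comparing
with conics through four points or circles through two points
\cite[Remark~3 and Lemma~16]{L}, and the use of the Hodge index theorem and of
double covers in Proposition~\ref{prp:dp}. What is new is the reduction to the
special surfaces by means of Lemma~\ref{lem:pencil}, with a comparison class that
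is allowed to have fixed components. This removes the coordinates along the chain,
the case analysis by the rank of the lattice and the action of conjugation, the
separate arguments for the plane and the sphere, and the analysis of
$(-2)$-curves. No result of \cite{L} and no computer enumeration is used.

\section{Preliminaries}

\subsection{}\label{sec:conv}

Varieties are irreducible over $\CC$ and surfaces are projective.
A \emph{real} variety comes with an antiholomorphic involution $\sigma$.
Surfaces, morphisms and families are real unless we call them complex.
An \emph{exceptional curve} is a complex $(-1)$-curve. A surface is
\emph{$\RR$-rational} if it is birational to $\PP^2$ over $\RR$.

For a smooth surface $Y$ we write $N(Y)$ for the lattice of complex divisors
modulo numerical equivalence, and $k=k_Y$ for the canonical class. The class $0$
counts as effective. A birational morphism $Y\to Z$ of smooth surfaces is a
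composition of \emph{elementary blowups}, each centered at a real point or at a
pair of conjugate points. We always regard $N(Z)$ as a sublattice of $N(Y)$ via
pullback. If $e_1,\dots,e_r$ are the total transforms of the exceptional curves
of these blowups, then
$N(Y)=N(Z)\oplus\langle e_1,\dots,e_r\rangle$ and $k_Y=k_Z+e_1+\dots+e_r$.

Besides Riemann--Roch, Kawamata--Viehweg vanishing and the Hodge index theorem,
we use the following standard results.
\begin{enumerate}[label=(\Alph*)]
\item
\emph{Cone and basepoint-free theorems}
\cite[Theorem~1.4]{K}, \cite[Theorem~3.3]{KM}.
Let $d$ be a nef and big divisor on a smooth surface $Y$. If $d+k$ is nef, then a
positive multiple of it is basepoint free. Otherwise $(d+k)\cdot C<0$ for a complex
curve $C$ that is an exceptional curve, a fiber of a complex $\PP^1$-bundle
structure on $Y$, or a line in $Y\cong\PP^2$.

\item
\emph{Comessatti's minimal models}
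\cite[Theorems~1.8, 1.9 and 2.2]{K}, \cite[Chapter~VI]{Sil}.
A smooth real surface that is rational over $\CC$ has a birational morphism onto
one of the following:
(1)~$\PP^2$ or the sphere $Q=\{x_1^2+x_2^2+x_3^2=x_0^2\}\subset\PP^3$;
(2)~a conic bundle over a real curve;
(3)~a surface with $-k$ ample and $k^2\in\{1,2\}$, whose real classes are
multiples of $k$. The surfaces in (3) are not $\RR$-rational.

\item
\emph{Weak del Pezzo surfaces} \cite[\S\S8.1--8.3]{D}.
These are the smooth surfaces with $-k$ nef and big. Over $\CC$ such a surface is
$\FF_0=\PP^1\times\PP^1$, $\FF_2$ or a blowup of $\PP^2$ in $9-k^2\le 8$ points.
If $k^2=2$, then $|-k|$ contracts the curves orthogonal to $k$ and maps the result
2:1 onto $\PP^2$, branched along a quartic. If $k^2=1$, then $|-2k|$ does the same
onto a quadric cone, branched at the vertex and along a section by a cubic surface.
If $-k$ is ample, then these branch curves are smooth, and for $k^2=1$ there are
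$240$ exceptional curves.
\end{enumerate}

\subsection{}\label{sec:fam}

A \emph{rational family} on a surface $Y$ is a real divisor $F\subset Y\times B$
that dominates both factors and whose general member $F_b$ is an irreducible curve
of geometric genus zero. Here $B$ is a smooth real variety, which need not have
real points. For smooth $Y$, the \emph{class} of the family is the class $f$ of a
general member. It is nonzero, real and nef, and $k\cdot f$ is the
\emph{canonical degree}. Given a nef class $h$, we let $S(Y,h)$ be the set of
classes of rational families for which $h\cdot f$ is least.

A \emph{ruling} is a morphism onto a curve with general complex fiber $\PP^1$. Its
fibers form a rational family whose class $z$ satisfies $z^2=0$ and $k\cdot z=-2$.
A rational family with $z\cdot f=0$ consists of fibers, so that $f=z$.

Let $Y\to Z$ be a birational morphism of smooth surfaces. Taking images and strict
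transforms identifies the rational families on $Y$ and on $Z$. The classes
$f\in N(Y)$ and $f'\in N(Z)$ of one family are related by
\begin{equation}\label{eq:strict}
f=f'-\sum_j b_je_j,\qquad k_Y\cdot f=k_Z\cdot f'+\sum_j b_j,
\end{equation}
where $b_j\ge0$ is the multiplicity of a general member at the $j$-th center.

\begin{lemma}\label{lem:kf}
\textbf{(bound on the canonical degree)}\\
Every rational family, real or complex, has canonical degree at most $-2$.
Consequently, if $k_Z\cdot f'=-2$ in \eqref{eq:strict}, then $f=f'$.
\end{lemma}

\begin{proof}
Restrict the family to a general complex curve in $B$ and resolve the total space.
This gives a generically finite morphism $u\colon T\to Y$ from a fibered surface,
whose general fiber $G\cong\PP^1$ maps birationally onto a member. We have
$k_T=u^*k+R$ with $R$ effective, and $G$ is nef. Hence
$k\cdot f=k_T\cdot G-R\cdot G\le-2$.
\end{proof}

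\subsection{}\label{sec:chain}

Let $X\subset\PP^n$ be a surface with a rational curve through a general point.
Let $Y_0$ be its minimal resolution and $h_0$ the pullback of the hyperplane class.
The \emph{minimal families} of $X$ are those with class in $S(Y_0,h_0)$.
The pair $(Y_0,h_0)$ is a \emph{ruled pair}, by which we mean a smooth birationally
ruled surface with a real nef and big class that is positive on all exceptional curves.

Suppose that $(Y,h)$ is a ruled pair with $h^0(h+k)>1$. Then $h+k$ is nef by (A): it
is nonnegative on exceptional curves and, being effective, on fibers and lines.
The \emph{adjoint relation} $\mu\colon(Y,h)\to(Y',h')$ successively contracts the
exceptional curves orthogonal to $h+k$, and $h'=\mu_*(h+k)$. Thus $h'=h+k$ in $N(Y)$.
\begin{itemize}
\item
If $h'^2>0$, then at each stage the curves to be contracted are disjoint by the
Hodge index theorem. So $\mu$ is real and $(Y',h')$ is a ruled pair.
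\item
If $h'^2=0$, then by (A) the class $h'$ is a positive multiple of the fiber class $z$
of a fibration. This is a ruling, as $k\cdot z=-h\cdot z<0$, and so $h^0(h'+k_{Y'})=0$.
Only components of fibers are contracted, which does not affect $z$, and we
perform only the contractions that are possible over $\RR$.
\end{itemize}
Iteration gives the \emph{adjoint chain}
\[
(Y_0,h_0)\xrightarrow{\mu_0}(Y_1,h_1)\xrightarrow{\mu_1}\cdots
\xrightarrow{\mu_{\ell-1}}(Y_\ell,h_\ell),\qquad h^0(h_\ell+k_\ell)\le1.
\]
For a rational family with class $f_0\in N(Y_0)$ we denote its class on $Y_i$ by $f_i$.
From $h_{i+1}=h_i+k_i$ we get, for $0\le s\le\ell$,
\begin{equation}\label{eq:sum}
h_0=h_s-\sum_{i<s}k_i,\qquad
h_0\cdot f_0=h_s\cdot f_s-\sum_{i<s}k_i\cdot f_i .
\end{equation}
Applied to a complex family, this and Lemma~\ref{lem:kf} show that the chain is finite.

The chain has \emph{type 1} if $Y_\ell$ is a real blowup of $\PP^2$. Then
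$N(Y_0)=\langle e_0,e_1,\dots,e_r\rangle$, with $e_0$ the class of lines.
It has \emph{type 2} if $Y_\ell$ is a real blowup of a real form of $\PP^1\times\PP^1$.
Then $N(Y_0)=\langle l_0,l_1,\eps_1,\dots,\eps_r\rangle$, with $l_0,l_1$ the fiber
classes of the two projections and $\eps_j$ the exceptional classes.

\begin{lemma}\label{lem:end}
\textbf{(the last pair)}\\
For $(Y,h)=(Y_\ell,h_\ell)$ one of the following holds.
\begin{enumerate}[label=\textbf{\alph*)}]
\item
$Y$ is a weak del Pezzo surface and $h=-\alpha k$. Here $\alpha=1$, or
$\alpha=\frac12$ and $k^2=8$, or $\alpha\in\{\frac13,\frac23\}$ and $k^2=9$.
\item
$S(Y,h)=\{z\}$ for the class $z$ of a ruling. If $Y$ is rational over $\CC$ or
$h+k$ is not nef, then $h$ or $2h+k$ is a positive multiple of $z$.
\end{enumerate}
In both cases all classes in $S(Y,h)$ have the same canonical degree.
\end{lemma}

\begin{proof}
If $h^2=0$, then $h$ is a positive multiple of the class of a ruling and b) holds.
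So let $(Y,h)$ be a ruled pair.

Suppose that $h+k$ is nef. If $Y$ is not rational over $\CC$, then its Albanese
fibration is a ruling whose fibers contain all rational curves, and b) holds.
Otherwise Riemann--Roch and vanishing give $1\ge h^0(h+k)=1+\frac12h\cdot(h+k)$.
So $h\cdot(h+k)=0$, and $h=-k$ by the Hodge index theorem.

Suppose that $h+k$ is not nef. By (A), either $Y\cong\PP^2$ and $h$ has degree $1$
or $2$, as in a), or $Y$ is a complex $\PP^1$-bundle whose fiber class $z$ has
$h\cdot z=1$. In the second case $2h+k$ is nef, again by (A), and orthogonal to $z$.
Hence $2h+k=az$ with $a\ge0$. If $a=0$, then a) holds. If $a>0$, then the bundle is
real, and a rational family with $h\cdot f\le1$ has
$az\cdot f=2h\cdot f+k\cdot f\le0$ by Lemma~\ref{lem:kf}. Thus $f=z$ and b) holds.
\end{proof}

\begin{remark}
If $d\in\{h,2h+k\}$ is a positive multiple of $z$, then $z=-2d/(d\cdot k)$. These are
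the formulas in cases 6 and 7 of \cite[Proposition~2]{L}. The proviso in b) is
absent there, but it is needed. The symmetric square of an elliptic curve has a
section $t$ with $t^2=1$ and $k=z-2t$. For $h=2t$ we get $h^0(h+k)=1$, although neither
$h$ nor $2h+k$ is a multiple of $z$. The proviso can be deleted if the chain is
continued for as long as $h+k$ is nef and nonzero, as in \cite{L3}. Our proofs
apply to both conventions.\END
\end{remark}

\section{Classification of minimal families}\label{sec:cls}

\subsection{}

We first make the classes in case (i) of Theorem~\ref{thm:cls} explicit.

\begin{definition}
\textbf{(the sets $\Psi_d$)}\\
In the lattice $\langle e_0,\dots,e_8\rangle$ of the plane blown up in eight points,
put $\kappa=-3e_0+e_1+\dots+e_8$ and
$\Psi_d=\{f\mid \kappa\cdot f=-2,\ f^2=d\}$.\END
\end{definition}

The map $f\mapsto f+2\kappa$ identifies $\Psi_d$ with the set of vectors of square
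$d-4$ in $\kappa^\perp$, which is the negative definite $E_8$ lattice. Hence $\Psi_0$,
$\Psi_2$ and $\Psi_4$ have $2160$, $240$ and $1$ elements \cite[Chapter~4, \S8]{CS}.
Below, $(a;b_1,b_2,\dots)_m$ stands for the $m$ classes obtained from
$ae_0-\sum b_je_j$ by permuting $e_1,\dots,e_8$. Exponents denote repetition and
zeros are omitted.
{\small
\[
\begin{array}{ll}
\Psi_0:&(1;1)_8,\ (2;1^4)_{70},\ (3;2,1^5)_{168},\ (4;2^3,1^4)_{280},\ (4;3,1^7)_8,\\
&(5;2^6,1)_{56},\ (5;3,2^3,1^4)_{280},\ (6;3^2,2^4,1^2)_{420},\ (7;3^4,2^3,1)_{280},\\
&(7;4,3,2^6)_{56},\ (8;3^7,1)_8,\ (8;4,3^4,2^3)_{280},\ (9;4^2,3^5,2)_{168},\\
&(10;4^4,3^4)_{70},\ (11;4^7,3)_8.\\[1mm]
\Psi_2:&(3;1^7)_8,\ (4;2^2,1^6)_{28},\ (5;2^5,1^3)_{56},\ (6;3,2^6,1)_{56},\\
&(7;3^3,2^5)_{56},\ (8;3^6,2^2)_{28},\ (9;4,3^7)_8.\\[1mm]
\Psi_4:&(6;2^8)_1.
\end{array}
\]}%
The subscripts add up to $2160$, $240$ and $1$, so the lists are complete. They are
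the lists of \cite[Definition~2]{L}, where $(5;2^5,1^3)$ is misprinted as $(5;2^4,1^4)$.

\begin{proposition}\label{prp:dp}
\textbf{(canonical degree $-2$ on weak del Pezzo surfaces)}\\
Let $f$ be the class of a rational family with $k\cdot f=-2$ on a weak del Pezzo
surface $Y$. Then the members depend on one parameter, and one of the following holds.
\begin{enumerate}
\item $f^2=0$, and the family is the complete pencil $|f|$, which is a ruling.
\item $f^2=2$, and either $k^2=2$ and $f=-k$, or $k^2=1$ and $f=-k+e$ for the class
$e$ of an exceptional curve.
\item $f^2=4$, $k^2=1$ and $f=-2k$.
\end{enumerate}
In cases 2 and 3 the family is not a complete linear series. Its general members are
singular. They are pullbacks, along the map given by $|f|$, of hyperplane sections that
are tangent (case 2) or bitangent (case 3) to the branch curve.

If $Y$ is $\FF_0$ or $\FF_2$ over $\CC$, then case 1 holds. Otherwise
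$f\in\Psi_{f^2}$ with respect to any complex birational morphism $Y\to\PP^2$.
\end{proposition}

\begin{proof}
If infinitely many members passed through a general point, then Lemma~\ref{lem:kf}
would fail on the complex blowup of that point. So there is one parameter.

By adjunction $f^2=2p_a(f)$. If $f^2=0$, then a general member is a smooth rational
curve of square zero on a $\CC$-rational surface, which gives case 1. The Hodge index
theorem says that $k^2f^2\le4$, with equality only if $f$ and $k$ are proportional.
This gives cases 2 and 3, except when $(k^2,f^2)=(1,2)$. Then $(f+k)^2=-1$, so $f+k$ is
not nef, and (A) yields an exceptional curve with class $e$ orthogonal to $f$. After
contracting it we have equality in the Hodge inequality, so $f=-k+e$ is the
anticanonical class of a weak del Pezzo surface of degree two.

In cases 2 and 3 the map given by $|f|$ is thus described by (C). A general member is
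irreducible and so misses the contracted curves. It is a double cover of a line or a
smooth conic, and its normalization has just two ramification points. So this line or
conic cuts the branch curve in a divisor $2\Delta+p+q$ with $\deg\Delta=f^2/2$, and the
member is singular over $\Delta$. A general hyperplane section is not of this kind.
The last assertion follows from (C) and the definition of $\Psi_d$.
\end{proof}

\subsection{}

\begin{definition}
\textbf{(test class)}\\
A class $g\in N(Y)$ is a \emph{test class} if $k\cdot g=-2$ and $g-z$ is effective for
the class $z$ of some rational family.\END
\end{definition}

By \eqref{eq:strict}, the pullback of a test class along a birational morphism is again
a test class.

\begin{lemma}\label{lem:compare}
\textbf{(comparison)}\\
If $f_0\in S(Y_0,h_0)$ and $g$ is a test class on $Y_{s-1}$, where $1\le s\le\ell$, then
$h_s\cdot f_s\le h_s\cdot g$.
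\end{lemma}

\begin{proof}
The class $g$ is a test class on each $Y_i$ with $i<s$. Since $f_0$ is minimal and $h_0$
is nef, we have $h_0\cdot f_0\le h_0\cdot g$. Now \eqref{eq:sum} and Lemma~\ref{lem:kf} give
\[
h_s\cdot f_s+2s\ \le\ h_0\cdot f_0\ \le\ h_0\cdot g\ =\ h_s\cdot g+2s.\qedhere
\]
\end{proof}

\subsection{}

On the sphere $Q$, conjugation interchanges $l_0$ and $l_1$. Let $D$ be the blowup of $Q$
in a real point. Stereographic projection identifies $D$ with the blowup of $\PP^2$ in a
pair of conjugate points, and all such pairs are projectively equivalent over $\RR$.
The surface $D$ has exactly three exceptional curves, which we denote by their classes.
The disjoint conjugate curves $e_1,e_2$ are contracted by $D\to\PP^2$, and the real curve
$\eps=e_0-e_1-e_2$ is contracted by $D\to Q$.

\begin{definition}
\textbf{(special surfaces and basic classes)}\\
We call $\PP^2$, $Q$ and $D$ \emph{special}. Their \emph{basic classes} are the following
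classes of rational families:
\[
\begin{array}{ll}
\text{on }\PP^2: & e_0\ \text{ and }\ c:=2e_0,\\
\text{on }Q: & c:=l_0+l_1,\\
\text{on }D: & e_0\ \text{ and }\ c:=l_0+l_1=2e_0-e_1-e_2=e_0+\eps .
\end{array}
\]
\END
\end{definition}

A birational morphism between special surfaces is an isomorphism or one of the two
contractions of $D$. Hence it pushes basic classes forward to basic classes.

\begin{lemma}\label{lem:basic}
\textbf{(basic classes have the lowest degrees)}\\
Let $(Z,h)$ be a ruled pair with $Z$ special. If the class $f$ of a rational family
satisfies $h\cdot f\le h\cdot g$ for a basic class $g$, then $f$ is basic.
Moreover, $h\cdot e_0<h\cdot c$ if $Z\neq Q$.
\end{lemma}

\begin{proof}
This is clear for $\PP^2$ and $Q$, where the real classes are the multiples of $e_0$
and of $c$, respectively. On $D$ we have $f=xe_0+yc$ with integers $x=f\cdot\eps\ge0$ and
$y=f\cdot e_1\ge0$. As $h$ is positive on $c-e_0=\eps$ and on $2e_0-c=e_1+e_2$, we get
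$h\cdot e_0<h\cdot c<2h\cdot e_0$. Therefore $h\cdot f\le h\cdot c$, and this forces $x+y=1$.
\end{proof}

\begin{lemma}\label{lem:pencil}
\textbf{(leaving the special surfaces)}\\
Let $\pi\colon Y\to Z$ be a birational morphism of smooth surfaces, where $Z$ is special
and $Y$ is not. Then $Y$ has a test class $g$ such that $\pi_*g$ is basic.
\end{lemma}

\begin{proof}
Factor $\pi$ into elementary blowups. One of them, $W'\to W$, has $W$ special and $W'$
not special. Test classes pull back from $W'$ to $Y$, and basic classes push forward from
$W$ to $Z$. So we may assume that $\pi$ is itself elementary.

Suppose that the center is a real point, with exceptional class $e$. Then $Z\ne Q$, since
$Y$ is not special, and we put
\[
g:=e_0-e .
\]
If $Z=D$, then the center does not lie on $e_1\cup e_2$, which has no real points.
So the center is a point of the plane, and $g$ is the class of the lines through it.

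Suppose that the center is a conjugate pair, with exceptional classes $e,\bar e$. Then
$Z\neq\PP^2$, since $Y$ is not special, and we put
\[
g:=c-e-\bar e .
\]
If $Z=D$ and the pair lies on $\eps$, then $g-e_0=\eps-e-\bar e$ is effective. Otherwise
the center is a pair of points of $Q$. The line that joins them is real and hence not
contained in $Q$. So a general plane through this line cuts $Q$ in a smooth conic, and
these conics form a rational family with class $g$.

In each case $k\cdot g=-2$ and $\pi_*g$ is basic.
\end{proof}

\begin{theorem}\label{thm:cls}
\textbf{(Lubbes' classification of real minimal families)}\\
Let $X\subset\PP^n$ be a real surface with a rational curve through a general point, and
let $(Y_0,h_0)\to\dots\to(Y_\ell,h_\ell)$ be its adjoint chain. Assume that $X$ is
$\RR$-rational, or that some $z_\ell\in S(Y_\ell,h_\ell)$ has $k_\ell\cdot z_\ell=-2$.
Then each $f_0\in S(Y_0,h_0)$ satisfies one of the following.
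\begin{enumerate}[label=(\roman*)]
\item
$f_0$ is the pullback of a class $f_\ell\in S(Y_\ell,h_\ell)$ with $k_\ell\cdot f_\ell=-2$.
This class is the ruling of Lemma~\ref{lem:end}.b) or is described by
Proposition~\ref{prp:dp}.
\item
The chain has type 1 and, after renumbering $e_1,\dots,e_r$,
\[
f_0\in\{\,e_0,\ \ e_0-e_1,\ \ 2e_0-e_1-e_2-e_3-e_4\,\}.
\]
\item
The chain has type 2 and, after renumbering $\eps_1,\dots,\eps_r$,
\[
f_0\in\{\,l_0+l_1,\ \ l_0+l_1-\eps_1,\ \ l_0+l_1-\eps_1-\eps_2\,\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $z_\ell$ exists. It is a test class, so $f_\ell\in S(Y_\ell,h_\ell)$ by
Lemma~\ref{lem:compare} with $s=\ell$ (for $\ell=0$ there is nothing to show). Then
$k_\ell\cdot f_\ell=-2$ by Lemma~\ref{lem:end}, and $f_0=f_\ell$ by Lemma~\ref{lem:kf}.
This is (i). From now on we suppose that no such $z_\ell$ exists.

\medskip
\textit{Claim 1: $Y_\ell$ is special.}\\
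We are in case a) of Lemma~\ref{lem:end}, so $h_\ell=-\alpha k_\ell$. If $Y_\ell$ had a test
class $g$, with associated family $z$, then $2\le-k_\ell\cdot z\le-k_\ell\cdot g=2$ because
$-k_\ell$ is nef. By Lemma~\ref{lem:kf} we could then take $z_\ell=z$. So $Y_\ell$ has no
test class, and in particular no ruling. As $Y_\ell$ is $\RR$-rational, (B) gives a
birational morphism onto $\PP^2$ or $Q$. The claim follows from Lemma~\ref{lem:pencil}.

\medskip
\textit{Claim 2: $f_\ell$ is basic.}\\
Let $s$ be the least index for which $Y_s$ is special. Then $h_s\cdot f_s\le h_s\cdot g$ for
some basic class $g$ on $Y_s$. For $s=0$ this holds because $f_0$ is minimal. For $s>0$ it
follows from Lemma~\ref{lem:pencil}, applied to $\mu_{s-1}$, together with
Lemma~\ref{lem:compare} and the projection formula. By Lemma~\ref{lem:basic} the class
$f_s$ is basic, and hence so is its pushforward $f_\ell$.

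\medskip
Put $Z:=Q$ if $Y_\ell=Q$, and $Z:=\PP^2$ otherwise. By Claim 2, the general member of the
family on $Z$ is a line or an irreducible conic. It is smooth, so in \eqref{eq:strict} for
$Y_0\to Z$ each $b_j$ is $0$ or $1$. Let $m=\sum b_j$. By Lemma~\ref{lem:kf} there are three
possibilities:
\[
f'=l_0+l_1,\ m\le2;\qquad f'=e_0,\ m\le1;\qquad f'=2e_0,\ m\le4 .
\]
The first is (iii). The other two give (ii) once we exclude $f'=2e_0$ with $m\le3$. In that
case $f_\ell=c$, and $-k_i\cdot f_i\ge6-m\ge3$ for all $i$. By \eqref{eq:sum} and
Lemma~\ref{lem:basic},
\[
h_0\cdot f_0\ \ge\ h_\ell\cdot c+3\ell\ >\ h_\ell\cdot e_0+3\ell\ =\ h_0\cdot e_0 ,
\]
which contradicts the minimality of $f_0$.
\end{proof}

\section{Removing the rationality hypothesis}\label{sec:extra}

This section is not needed for Theorem~\ref{thm:cls}. Rationality entered the proof only in
Claim 1, where it excluded the surfaces (3) of (B). For these we use the standard technique
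of smoothing two conjugate curves that meet in a real point. The real rational curves of
canonical degree $-2$ on del Pezzo surfaces of degree one were studied, from an
enumerative point of view, by Finashin and Kharlamov \cite{FK}.

\begin{proposition}\label{prp:rank1}
\textbf{(minimal del Pezzo surfaces of degree one and two)}\\
Each surface $Z$ in case (3) of (B) has a rational family of canonical degree $-2$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the smooth real branch curve in (C). If $k^2=2$, then the pullbacks of the
tangent lines of $\Gamma$ form a rational family with base $\Gamma$ and class $-k$.

Let $k^2=1$, so that $\Gamma\subset\PP^3$ is a canonical curve of genus $4$. For each
exceptional curve $E$, the class of $E+\sigma E$ is real and hence equals $-2k$. Thus
$E\cdot\sigma E=3$, and $E+\sigma E$ is the pullback of a plane section of the cone. This
section is a smooth conic, since the lines of the cone pull back to $|-k|$. The curves
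$E$ and $\sigma E$ meet over every point in which the plane meets $\Gamma$. So if
$E\cap\sigma E$ is a single point, then the plane cuts out a divisor $6p$ on $\Gamma$, and $p$
is a Weierstrass point that determines the plane. There are at most $4^3-4=60$ Weierstrass
points, but there are $120$ pairs $\{E,\sigma E\}$. We can therefore choose $E$ such that the
local intersection numbers of $E$ and $\sigma E$ are $(1,1,1)$ or $(2,1)$. The number of
transversal intersection points is odd, so one of them is real.

Glue $E$ and $\sigma E$ at this point only. We obtain a real nodal curve $C$ of arithmetic genus
zero and a real unramified map $u\colon C\to Z$ without automorphisms. Its normal bundle
$\mathcal N=\omega_C\otimes u^*\omega_Z^{-1}$ has degree zero on both components, so
$h^0(\mathcal N)=1$ and $h^1(\mathcal N)=0$. First order deformations of such a map are given
by $H^0(\mathcal N)$ and obstructions lie in $H^1(\mathcal N)$ (see \cite{GHS}). Hence the
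moduli space of stable maps is a smooth curve near the real point $[u]$, and its unique
component $M$ through $[u]$ is real. The curves $E$ and $\sigma E$ are rigid and meet in
finitely many points, so the nearby maps other than $u$ have domain $\PP^1$. They are
birational onto their images, because the cycle $u_*C$ is reduced, and in particular their
images are distinct. The images therefore form a rational family with class $-2k$ over the
normalization of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In Claim 1 the weak del Pezzo surface $Y_\ell$ has no test class. By
Proposition~\ref{prp:rank1} it has no birational morphism onto a surface in case (3) of (B).
So the proof of Theorem~\ref{thm:cls} goes through without $\RR$-rationality.
The canonical degrees can be read off from (i), (ii) and (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane,
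\emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{D} I.~V.~Dolgachev,
\emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{FK} S.~Finashin and V.~Kharlamov,
\emph{Combined count of real rational curves of canonical degree 2 on real del Pezzo
surfaces with $K^2=1$}, arXiv:2107.06988.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr,
\emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{K} J.~Koll\'ar, \emph{Real algebraic surfaces}, arXiv:alg-geom/9712003.

\bibitem{KM} J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{L} N.~Lubbes,
\emph{Minimal degree rational curves on real surfaces}, arXiv:1806.04911.

\bibitem{L2} N.~Lubbes, \emph{Minimal families of curves on surfaces}, arXiv:1302.6687.

\bibitem{L3} N.~Lubbes,
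\emph{A degree bound for families of rational curves on surfaces}, arXiv:1402.2454.

\bibitem{LS} N.~Lubbes and J.~Schicho,
\emph{Lattice polygons and families of curves on rational surfaces}, arXiv:1102.0435.

\bibitem{Sch} J.~Schicho,
\emph{The parametric degree of a rational surface}, arXiv:math/0506097.

\bibitem{Sil} R.~Silhol,
\emph{Real algebraic surfaces}, Lecture Notes in Mathematics 1392, Springer, 1989.

\end{thebibliography}

\end{document}
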